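\documentclass[aps,prl,groupedaddress]{revtex4}

\usepackage{amsmath}
\begin{document}

\title{Arbitrary photon number dependent phase shifts using a single
atom and passive linear optics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that one two level atom in a static network of lossless linear
cavities can imprint any prescribed function of the photon number on the
phase of a suitably shaped traveling pulse. The error can be made
arbitrarily small, and the pulse is otherwise only delayed. The same
construction realizes every diagonal quantum gate on any number of
photons. This extends the $\pi$ phase switch of Hofmann et al.\
[J. Opt. B {\bf 5}, 218 (2003)], and the passive two photon gates
developed since, to all photon numbers without additional atoms or
control fields. The result is an existence proof, and the networks it
provides are very large.
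\end{abstract}

\maketitle

A phase shift that depends on the number of photons in a pulse is one of
the basic resources of optical quantum information processing. After the
observation of a small nonlinear phase shift from a single atom
\cite{Tur95}, Hofmann et al.\ showed that a one sided cavity raises this
shift to $\pi$ \cite{Hof03}, and shifts of this size have since been
measured \cite{Vol14}. They also found that the reflected light is
entirely incoherent at the switching intensity. For quantum pulses, the
corresponding problem is scattering into other temporal modes, which
limits the fidelity of simple phase gates
\cite{Sha06,Xu13,Nys17,Dud26}. For two photons it can be overcome by long
arrays of nonlinear sites \cite{Bro16,Kon19,Sch22,Lev25}, by time
dependent control \cite{Kra22,Pet26}, or by an engineered two photon
coupling \cite{Alu23}. Closest to the present work, Tian and Chen found
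by numerical optimization that one two level atom and four static
cavities give a two photon sign flip with a fidelity of $0.991$
\cite{Tia23}. Less is known about higher photon numbers. Arbitrary phases
can be applied to a stored field by a driven qubit \cite{Hee15}, and to
traveling light by photon subtraction with three level atoms
\cite{Bas25,Zhe25}, where further phases require further stages. A single
passage through a Kerr cavity was found to distort a pulse too strongly
to produce a cat state \cite{Chr22}. In this paper, we show that a single
undriven two level atom is sufficient for any number of independent
phases and for any accuracy. Since a passive device conserves the photon
number, this covers every unitary operation that such a device could
perform on a single mode.

\begin{figure}
\begin{picture}(420,100)
\put(0,50){\vector(1,0){40}}
\put(5,55){\makebox(30,15){$f(t)$}}
\put(40,20){\framebox(55,60){\shortstack{frequency\\splitter}}}
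\multiput(95,30)(0,20){3}{\vector(1,0){25}}
\put(120,10){\framebox(85,80){\shortstack{$D$ one sided\\cavity modes\\
and one atom}}}
\multiput(205,30)(0,20){3}{\vector(1,0){25}}
\put(230,20){\framebox(55,60){\shortstack{all-pass\\filters}}}
\multiput(285,30)(0,20){3}{\vector(1,0){25}}
\put(310,20){\framebox(55,60){\shortstack{frequency\\combiner}}}
\put(365,50){\vector(1,0){50}}
\put(370,55){\makebox(45,15){$f(t-\tau)$}}
\end{picture}
\caption{\label{setup} Layout of the network. Each frequency component of
the pulse is reflected once from the core. The atom is the only nonlinear
element, and no parameter depends on time.}
\end{figure}

The geometry is shown in figure \ref{setup}. Its core consists of $D$
cavity modes $\hat a_i$ and an atom with lowering operator
$\hat\sigma_-=|G\rangle\langle E|$. With $\hbar=1$ and frequencies
measured from a common optical carrier, the Hamiltonian is
\begin{equation}
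\label{eq:H}
\hat H=\sum_{i=1}^D\omega_i\,\hat a_i^\dagger\hat a_i
+\lambda\,\hat a^\dagger\hat a
+(\Delta+\lambda)\,\hat\sigma_+\hat\sigma_-
+g\,(\hat a\,\hat\sigma_++\hat a^\dagger\hat\sigma_-),
\qquad
\hat a=\frac{1}{\sqrt D}\sum_{i=1}^D\hat a_i .
\end{equation}
Each mode leaks into its own port at the rate $\kappa$, so that
$\hat b_{{\rm out},i}=\hat b_{{\rm in},i}+\sqrt\kappa\,\hat a_i$. The atom
may decay into non-cavity modes at any given rate $\gamma\geq0$. A finite
number of empty lossless cavities, phase shifters and circulators connect
the ports to one input and one output waveguide. We use the rotating wave
and Markov approximations of standard input-output theory \cite{Gar}. The
network starts in its ground state, and all other inputs are in the
vacuum. Its scattering operator, including all loss channels, is denoted
by $\hat U$.

We will establish two results. The first concerns photons in different
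pulses. Let $\Phi(S)$ be any real function of the subsets $S$ of
$\{1,\dots,M\}$ with $\Phi(\emptyset)=0$, and let $\varepsilon>0$. Then
there exist such a network, orthonormal pulses $f_1,\dots,f_M$ and a
delay $\tau$ for which
\begin{equation}
\label{eq:A}
\Big\|\,\hat U\sum_S\alpha_S|S\rangle
-\sum_S\alpha_S\,e^{i\Phi(S)}|S\rangle_\tau\Big\|\leq\varepsilon
\qquad\mbox{whenever}\quad\sum_S|\alpha_S|^2=1 .
\end{equation}
Here $|S\rangle$ has one photon in each pulse $f_c$ with $c\in S$, and
the subscript $\tau$ denotes the delayed state in the output waveguide.
The second result concerns identical photons. For any $N$, any phases
$\varphi_0=0,\varphi_1,\dots,\varphi_N$ and any $\varepsilon>0$, there
exist such a network, a pulse $f$ and a delay $\tau$ for which the photon
number states $|n\rangle$ of $f$ satisfy
\begin{equation}
\label{eq:B}
\Big\|\,\hat U\sum_{n=0}^N\alpha_n|n\rangle
-\sum_{n=0}^N\alpha_n\,e^{i\varphi_n}|n\rangle_\tau\Big\|\leq\varepsilon
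\qquad\mbox{whenever}\quad\sum_n|\alpha_n|^2=1 .
\end{equation}

The idea is as follows. Each pulse $f_c$ is a frequency comb, which we
call the color $c$. Inside the core, the comb lines give a photon a set
of internal registers, one for each color $d>c$. If a photon of color $d$
is also present, the atom causes the corresponding register to raise a
flag during a fixed time interval. Since the flags are properties of the
occupied cavity mode, the resonance frequencies can depend on them in any
way we like. Linear evolution during this interval thus produces a phase
that depends on the whole set $S$. The main difficulty is to return every
register to its undisturbed motion, without even a relative delay, so
that no record of the other photons is left in the pulse shape. We first
reduce equation (\ref{eq:H}) to a model of such registers, then construct
the registers, and finally restore the pulse shapes.

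As in \cite{Tia23}, it is convenient to specify the state
$|\Psi\rangle$ of the core at a time $t=0$ when it holds all $n$
excitations. Let $\hat L_i=\sqrt\kappa\,\hat a_i$,
$\hat L_0=\sqrt\gamma\,\hat\sigma_-$ and
$\hat H_\pm=\hat H\mp\frac i2\sum_{i\geq0}\hat L_i^\dagger\hat L_i$.
According to quantum trajectory theory \cite{Gar}, the field $\Psi_+$
emitted by this state and the field $\Psi_-$ that prepares it have the
amplitudes
\begin{equation}
\label{eq:emit}
\Psi_\pm(i_1,t_1;\dots;i_n,t_n)=(\pm1)^n\,\langle0|\,
\hat L_{i_n}e^{-i\hat H_\pm(t_n-t_{n-1})}\cdots
\hat L_{i_1}e^{-i\hat H_\pm t_1}|\Psi\rangle ,
\qquad 0<\pm t_1<\dots<\pm t_n .
\end{equation}
For $n\geq1$, an eigenvector of $\hat H_\pm$ with a real eigenvalue would
have to be annihilated by every $\hat a_i$. The only candidate is the
excited atom without photons, which is not an eigenvector for $g\neq0$.
Hence nothing remains trapped, both fields are normalized, and the core
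scatters $\Psi_-$ exactly into $\Psi_+$. Moreover, normalized functions
that converge pointwise to a normalized function also converge in norm.
In the following limits it is therefore enough to follow the finite
matrices in equation (\ref{eq:emit}) at fixed times.

Two of these limits rely on a standard averaging formula. Let
$\Lambda=\sum_m\lambda_mP_m$ be a Hermitian matrix with fixed spectral
projectors $P_m$. If all differences between the $\lambda_m$ diverge
while the matrix $B$ tends to $B_\infty$, then
\begin{equation}
\label{eq:avg}
e^{i\Lambda t}e^{-i(\Lambda+B)t}\;\longrightarrow\;
\exp\Big(-it\sum_mP_mB_\infty P_m\Big).
\end{equation}
Indeed, the $k$th term of the Dyson series of the left hand side is
bounded by $(\|B\||t|)^k/k!$. By the Riemann-Lebesgue lemma, only its
contributions with the same projector in all positions survive.

The first limit turns the atom into a Kerr nonlinearity \cite{Boi09}. Fix
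$\chi>0$, put $\chi_0=\chi D^2/4$, and let $\Delta\to\infty$ with
$g^4=\chi_0\Delta^3$ and $\lambda=g^2/\Delta-\chi_0$. For
$\hat a^\dagger\hat a+\hat\sigma_+\hat\sigma_-=m$, the last three terms
of equation (\ref{eq:H}) have the eigenvalues
\begin{equation}
\lambda m+\frac{\Delta\mp\sqrt{\Delta^2+4g^2m}}{2}=
\begin{cases}
\chi_0\,m(m-1)+O(\Delta^{-1/2}),&\\
\Delta+2mg^2/\Delta+O(1),& m\geq1 .
\end{cases}
\end{equation}
The transformation that diagonalizes them tends to the identity, since
$g/\Delta\to0$. We perform this transformation and apply equation
(\ref{eq:avg}) with the upper branch as $\Lambda$, noting that
$g^2/\Delta\to\infty$. An atom that starts in $|G\rangle$ then stays
there, $\gamma$ drops out, and the Hamiltonian becomes
\begin{equation}
\label{eq:kerr}
\hat H_{\rm Kerr}=\sum_i\omega_i\,\hat a_i^\dagger\hat a_i
+\frac\chi4\sum_{ijkl}\hat a_i^\dagger\hat a_j^\dagger\hat a_k\hat a_l .
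\end{equation}

The second limit selects particular four wave mixing terms, using the
comb lines as synthetic coordinates \cite{Yua18}. A mode $i$ is labeled
by a color $c$ and by one integer $k_{cd}$ for every other color $d$.
These integers run from $1$ to $K_{cd}$ for $d>c$, and from $1$ to $K$
for $d<c$. The state space of a photon is thus a tensor product of $M-1$
factors. For $c<d$, we call the factor with index $k_{cd}$ the register
$(c,d)$, and the factor with index $k_{dc}$ its reference. The register
belongs to photon $c$ and the reference to photon $d$. The frequencies
are
\begin{equation}
\label{eq:freq}
\omega_i=\Omega\nu_i+e_i,\qquad
\nu_i=\mu_c+\sum_{d\neq c}\mu_{cd}\,k_{cd},\qquad\mu_{dc}=\mu_{cd},
\end{equation}
where the numbers $\mu_c$ and $\mu_{cd}$ ($c<d$) are linearly independent
over the rationals. In particular, all $\nu_i$ are different. The offsets
$e_i$ depend only on the color and the register indices, and are the
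eigenvalues of a diagonal one photon operator $\hat H_c$ to be chosen
below.

For $\Omega\to\infty$, we remove a carrier factor $e^{-i\Omega\nu_it}$
for each photon from equation (\ref{eq:emit}) and use equation
(\ref{eq:avg}) with $\Lambda=\Omega\sum_i\nu_i\hat a_i^\dagger\hat a_i$.
Only the terms with $\nu_i+\nu_j=\nu_k+\nu_l$ remain in equation
(\ref{eq:kerr}). By rational independence, they conserve the number of
photons of each color. For two photons of colors $c<d$, they conserve
$k_{cd}+k_{dc}$ and leave all other indices unchanged. Each such
transition occurs four times in the sum, so its matrix element is $\chi$.
With one photon of each color in $S$, the Hamiltonian is therefore
\begin{equation}
\label{eq:res}
\sum_{c\in S}\hat H_c+\sum_{c<d\in S}\chi\sum_{k,k'}
|k\rangle\langle k'|_{cd}\otimes\hat Z_{k'-k},
\end{equation}
where $\hat Z_m$ shifts the index of the corresponding reference by $m$,
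and gives zero if the result is out of range.

The third limit removes the references. We prepare each of them in the
state $|R\rangle=K^{-1/2}\sum_k|k\rangle$, which acts as a phase
reference in the usual way \cite{Bar07}. We will repeatedly use Duhamel's
inequality: the distance between a trial state and the solution of the
Schr\"odinger equation with the same initial value is at most the time
integral of the norm of the residual, plus the sizes of any jumps of the
trial state. Since $\|\hat Z_m|R\rangle-|R\rangle\|\leq\sqrt{|m|/K}$,
this inequality shows that for $K\to\infty$ the references stay in
$|R\rangle$, and each interaction in equation (\ref{eq:res}) becomes
\begin{equation}
\label{eq:V}
\hat V_{cd}=\chi\sum_{k,k'=1}^{K_{cd}}|k\rangle\langle k'|_{cd}.
\end{equation}
The presence of photon $d$ thus switches on a perturbation of rank one in
a single register of photon $c$.

All photons now decay at the same rate $\kappa$. The factor of a photon
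that has left is not acted on again, so the projection on its port can be
postponed to the end. If the photon of color $c$ leaves at $t_c>0$, or
enters at $t_c<0$, equation (\ref{eq:emit}) reduces to the components of
the vector
\begin{equation}
\label{eq:red}
\Psi_\pm(\{t_c\})=(\pm\sqrt\kappa)^{n}\,
e^{-\kappa\sum_c|t_c|/2}\;\hat G(\{t_c\})\,|\Psi\rangle .
\end{equation}
The unitary operator $\hat G$ propagates forward or backward from $t=0$,
with $\hat H_c$ acting for $|t|<|t_c|$ and $\hat V_{cd}$ acting for
$|t|<\min(|t_c|,|t_d|)$. It is a tensor product over the photons.

We now turn to the design of a register, which may for the moment have
infinite dimension. Let $0<\theta<2\pi$, $W\geq1$ and $\eta>0$ be given.
We claim that there exist a bounded Hamiltonian $h$, a projector $Q$
(the flag) that commutes with $h$, a perturbation $V=|w\rangle\langle w|$,
unit vectors $\psi$ and $v$ with $Qv=0$, and a time $T\geq W$ such that
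$\psi(t)=e^{-i(h+V)t}\psi$ satisfies
\begin{align}
\int_{-W}^{W}\big\|[Q-\Theta(\tfrac12-|t|)]\,\psi(t)\big\|\,dt&\leq\eta,
\label{eq:R1}\\
\big\|\psi(\pm T)-e^{\mp i\theta/2}\,e^{\mp ihT}v\big\|&\leq\eta,
\label{eq:R2}\\
\int_{|t|>T}\big\|V e^{-iht}v\big\|\,dt&\leq\eta,
\label{eq:R3}
\end{align}
where $\Theta$ is the step function. In words, the flag is up for
$|t|<1/2$ and down for $1/2<|t|<W$. Nothing is required of it for
$W<|t|<T$. Outside $[-T,T]$, the register follows its free motion up to
a phase.

Condition (\ref{eq:R1}) is met by a large precessing spin $j$, which is
the familiar chain for perfect state transfer \cite{Chr04}. Take the
Hamiltonian $(\pi/W)J_x$, let $\psi$ be the state with $J_z=j$, and let
$Q$ project on $J_z>j\cos(\pi/2W)$. At time $t$, $J_z$ has the mean
$j\cos(\pi t/W)$ and a variance of at most $j/2$. By Chebyshev's
inequality, the integrand in (\ref{eq:R1}) vanishes for $j\to\infty$
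except at $|t|=1/2$. We fix $j$ so that the integral is less than $\eta$.
Only one matrix element $b>0$ of the Hamiltonian, between two neighboring
levels $m$ and $m+1$, connects the two values of the flag. With
$|w_0\rangle=\sqrt b\,(|m\rangle+|m+1\rangle)$, the operator
$h_0=(\pi/W)J_x-|w_0\rangle\langle w_0|$ therefore commutes with $Q$.
Its two blocks are tridiagonal with nonzero off-diagonal elements, so
each has simple eigenvalues and all eigenvectors overlap with $w_0$.
After adding a very small multiple of $Q$ to $h_0$, the blocks have no
common eigenvalue and the integral is still less than $\eta$. The
eigenvalues $x_p$ of $h_0$ and $y_p$ of $h_0+|w_0\rangle\langle w_0|$
then interlace strictly, $x_1<y_1<x_2<y_2<\dots$, and
\begin{equation}
F_0(z)=1+\langle w_0|(h_0-z)^{-1}|w_0\rangle=\prod_p\frac{z-y_p}{z-x_p}.
\end{equation}

To obtain conditions (\ref{eq:R2}) and (\ref{eq:R3}), we replace every
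zero of $F_0$ by a narrow band on which the argument is constant. This is
an instance of the exponential representation of Ref.~\cite{Aro56}. For
$\xi=\theta/2\pi$ and small $\delta>0$, let
\begin{equation}
\label{eq:F}
F(z)=\prod_p\frac{(z-y_p+\delta)^{1-\xi}\,(z-y_p-\delta)^{\xi}}{z-x_p},
\qquad{\rm Im}\,z>0,
\end{equation}
with principal values of the powers. The argument of $F(z)$ is the total
angle subtended at $z$ by the intervals $(x_p,y_p-\delta)$, plus $\xi$
times the total angle subtended by the bands $(y_p-\delta,y_p+\delta)$.
All these intervals are disjoint, so $0<\arg F<\pi$. Since also $F\to1$
at infinity, the Herglotz representation gives
\begin{equation}
F(z)=1+\int\frac{d\rho(x)}{x-z}
\end{equation}
with a finite positive measure $\rho$. It consists of point masses at the
$x_p$ and of the density ${\rm Im}\,F(x+i0)/\pi$ on the bands, where
$\arg F(x+i0)=\theta/2$. We take $L^2(\rho)$ as the register, $h$ as
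multiplication by $x$, and $w$ as the constant function $1$. The point
masses are identified with the eigenvectors of $h_0$. This defines $\psi$
and $Q$, with $Q=0$ on the bands. For $\delta\to0$, the point masses tend
to those of $F_0$, while the weight of the bands vanishes because
$F=O(\delta)$ there. Hence $\|w-w_0\|\to0$, and we can fix $\delta$ so
that condition (\ref{eq:R1}) still holds.

However small $\delta$ is, it changes the motion at long times
completely. The vector $w$ is cyclic for $h$ and hence for $h+V$, and
$\langle w|(h+V-z)^{-1}|w\rangle=1-1/F(z)$. This function extends
continuously to the real axis except at the band edges, where it diverges
more slowly than a pole. The spectrum of $h+V$ is therefore purely
absolutely continuous. We now use the scattering theory of rank one
perturbations \cite{Yaf92}. It states that the wave operators map the
absolutely continuous subspace of $h$ unitarily onto that of $h+V$, and
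that the scattering operator is multiplication by
$F(x+i0)^*/F(x+i0)$. In our case,
\begin{equation}
\frac{F(x+i0)^*}{F(x+i0)}=e^{-i\theta}
\end{equation}
on every band. Every state of the perturbed register is thus a scattering
state, and all of them acquire the same phase. In particular, there is a
unit vector $v'$ supported on the bands with
$\|\psi(t)-e^{\mp i\theta/2}e^{-iht}v'\|\to0$ for $t\to\pm\infty$.
Choose a unit vector $v$ within $\eta/2$ of $v'$ that is smooth and
compactly supported inside the bands. Then $Qv=0$, and
$\langle w|e^{-iht}|v\rangle$ is the Fourier transform of a smooth
function of compact support, so it is integrable. Conditions
(\ref{eq:R2}) and (\ref{eq:R3}) follow for sufficiently large $T$, which
proves the claim.

The registers can now be programmed with the function $\Phi$. For each
color $c$ and each set $A$ of higher colors, define $u_c(A)$ by
\begin{equation}
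\label{eq:prog}
\Phi(A\cup\{c\})-\Phi(A)=\Phi(\{c\})-\sum_{d\in A}\theta_{cd}-u_c(A),
\qquad
\theta_{cd}=\Phi(\{c\})+\Phi(\{d\})-\Phi(\{c,d\}).
\end{equation}
We may assume $0<\theta_{cd}<2\pi$, since $\Phi(\{c,d\})$ can be changed
by multiples of $2\pi$ and by an arbitrarily small amount. Note that
$u_c(A)=0$ if $A$ has fewer than two elements. Let $u$ be the maximum of
$|u_c(A)|$. Summing equation (\ref{eq:prog}) over $c\in S$ with
$A=A_c=\{d\in S:d>c\}$ gives
\begin{equation}
\label{eq:beta}
\Phi(S)=\sum_{c\in S}\Phi(\{c\})-\beta(S),\qquad
\beta(S)=\sum_{c\in S}\Big(u_c(A_c)+\sum_{d\in A_c}\theta_{cd}\Big).
\end{equation}
For each $c$, we construct the registers $(c,d)$ in order of increasing
$d$, with the angles $\theta_{cd}$ and with $W_{c,c+1}=1$ and
$W_{c,d+1}=T_{cd}$. The periods $W_{cd}<|t|\leq T_{cd}$, in which the
flags are uncontrolled, are then disjoint for different registers of one
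photon. We set
\begin{equation}
\label{eq:Hc}
\hat H_c=\sum_{d>c}h_{cd}+\hat u_c ,
\end{equation}
where $\hat u_c$ has the value $u_c(A)$ on the subspace in which exactly
the flags $Q_{cd}$ with $d\in A$ are up. This operator commutes with all
$h_{cd}$ and does not depend on $S$. As the state $|\Psi\rangle$ at
$t=0$, we take each register $(c,d)$ of a photon $c\in S$ in $\psi_{cd}$
if $d\in S$, and in $v_{cd}$ otherwise. We write $|v_c\rangle$ for the
state of photon $c$ with all registers in $v_{cd}$ and all references in
$|R\rangle$. This state is also independent of $S$.

Let $T_*$ be the largest of the times $T_{cd}$, and suppose that all
photons leave after $T_*$. For photon $c$ and $t\geq0$, consider the
trial state
\begin{equation}
\zeta(t)=e^{-iu_c(A_c)\min(t,1/2)}\bigotimes_{d>c}\zeta_d(t),\qquad
\zeta_d(t)=
\begin{cases}
e^{-ih_{cd}t}\,v_{cd},& d\notin A_c,\\
\psi_{cd}(t),& d\in A_c,\;t\leq T_{cd},\\
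e^{-i\theta_{cd}/2}\,e^{-ih_{cd}t}\,v_{cd},& d\in A_c,\;t>T_{cd}.
\end{cases}
\end{equation}
By (\ref{eq:R2}), each of its jumps is at most $\eta$. The residual has
two parts. The first comes from the terms $V_{cd}$ at times $t>T_{cd}$.
By (\ref{eq:R3}), it contributes at most $\eta$ per register, regardless
of when photon $d$ leaves. The second is
$[\hat u_c-u_c(A_c)\Theta(\frac12-t)]\,\zeta(t)$. For $t<1/2$, the
operator in brackets vanishes when exactly the flags in $A_c$ are up. For
$t>1/2$, it vanishes when at most one flag is up. Registers with
$d\notin A_c$ or $t>T_{cd}$ have their flags exactly down, and at most
one register is in its uncontrolled period. In both cases, therefore,
\begin{equation}
\big\|[\hat u_c-u_c(A_c)\Theta(\tfrac12-t)]\,\zeta(t)\big\|\leq
2u\sum_{d\in A_c,\;W_{cd}\geq t}
\big\|[Q_{cd}-\Theta(\tfrac12-t)]\,\psi_{cd}(t)\big\| .
\end{equation}
By (\ref{eq:R1}), this contributes at most $2u\eta$ per register.
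Negative times are treated in the same way, with opposite phases. There
are fewer than $M^2/2$ registers in total, so Duhamel's inequality gives
\begin{equation}
\label{eq:G}
\Big\|\hat G(\{t_c\})|\Psi\rangle-e^{\mp i\beta(S)/2}
\bigotimes_{c\in S}e^{-i\hat H_ct_c}|v_c\rangle\Big\|
\leq M^2(1+u)\,\eta
\qquad\mbox{if all }\pm t_c\geq T_* .
\end{equation}
In the squared norm of equation (\ref{eq:red}), the $|t_c|$ are
independent and exponentially distributed with rate $\kappa$. The
probability that one of them is below $T_*$ is at most $M\kappa T_*$, and
the left hand side of (\ref{eq:G}) never exceeds $2$. Consequently,
\begin{equation}
\label{eq:err}
\big\|\Psi_\pm-e^{\mp i\beta(S)/2}\,|S^\pm\rangle\big\|^2
\leq M^4(1+u)^2\eta^2+4M\kappa T_* ,
\end{equation}
where $|S^\pm\rangle$ has one photon in each of the pulses
$\pm\sqrt\kappa\,\Theta(\pm t)\,e^{-\kappa|t|/2}e^{-i\hat H_ct}|v_c\rangle$
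with $c\in S$. The right hand side is made arbitrarily small by choosing
first $\eta$ and then $\kappa$.

It remains to replace the registers by finite ones of the form
(\ref{eq:V}). Let $x(s)$ be the nondecreasing function on
$0\leq s\leq\|w\|^2$ that maps the Lebesgue measure to $\rho$.
Composition with $x(s)$ embeds the register isometrically in the square
integrable functions of $s$. There, $h$ is multiplication by $x(s)$, $Q$
is multiplication by the indicator of finitely many intervals, and $w=1$.
Divide the interval into $K_{cd}$ cells of the common length $\chi$,
discarding the remainder. Replace $h$ and $Q$ by their values at the cell
centers, $w$ by the indicator of all cells, and $\psi$ and $v$ by their
normalized cell averages. The normalized indicators $|k\rangle$ of the
cells span an invariant subspace in which $h$, $Q$ and hence $\hat H_c$
are diagonal, and $V=\chi\sum_{k,k'}|k\rangle\langle k'|$. This is
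exactly the model derived above. For $\chi\to0$, the states converge in
norm, and the operators are uniformly bounded and converge strongly. The
propagators then converge strongly at all fixed times. By dominated
convergence, inequality (\ref{eq:err}) holds for the finite registers up
to a term that vanishes with $\chi$.

We can now choose $\chi$ small, then $K$ large, then $\Omega$ large, and
finally $\Delta$ large. For every $S$, the core defined by equation
(\ref{eq:H}) then scatters $|S^-\rangle$ into
$e^{-i\beta(S)}|S^+\rangle$ with an arbitrarily small error. With the
carriers restored, the pulses of color $c$ have in port $i$ the
amplitudes
\begin{equation}
\label{eq:pulse}
f^\pm_{c,i}(t)=\pm\sqrt\kappa\;\langle i|v_c\rangle\,
\Theta(\pm t)\,e^{-\kappa|t|/2-i\omega_it}.
\end{equation}

The remaining steps only involve linear optics. In the frequency domain,
$f^+_{c,i}$ is $f^-_{c,i}$ multiplied by
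$r(x)=(x-i\kappa/2)/(x+i\kappa/2)$, where $x=\omega-\omega_i$. This is
the reflection coefficient of an empty one sided cavity. We reflect the
output of port $i$ from further empty cavities of the same linewidth at
the frequencies $\omega_i+2\pi l/\tau$, $0<|l|\leq l_0$. By Euler's
product for the sine, the total factor for $l_0\to\infty$ is
\begin{equation}
\prod_{|l|\leq l_0}r\Big(x-\frac{2\pi l}{\tau}\Big)\longrightarrow
\frac{\sin[(x-i\kappa/2)\tau/2]}{\sin[(x+i\kappa/2)\tau/2]}
=-\frac{e^{ix\tau}-q}{1-q\,e^{ix\tau}},\qquad q=e^{-\kappa\tau/2}.
\end{equation}
This differs from $-e^{ix\tau}$ by at most $2q/(1-q)$. For large $\tau$
and then large $l_0$, the filter and a constant phase shifter therefore
convert $f^+_{c,i}(t)$ into $e^{i\Phi(\{c\})}f^-_{c,i}(t-\tau)$ with an
arbitrarily small error, which does not depend on $\Omega$. By equation
(\ref{eq:beta}), the total phase is then $\Phi(S)$.

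The frequency splitter is a series of $D$ cavities along the input
waveguide. Cavity $i$ is resonant at $\omega_i$ and couples to the
waveguide and to port $i$, in each case with the rate
$\Gamma=\sqrt\Omega$. At a detuning $x$, it transfers the amplitude
$-\Gamma/(\Gamma-ix)$ and passes the amplitude $-ix/(\Gamma-ix)$. For
$\Omega\to\infty$, the first amplitude tends to $-1$ on the cavity's own
comb line, and the second tends to $1$ on all other lines. In this limit,
the splitter converts the pulse
\begin{equation}
\label{eq:fc}
f_c(t)=\sqrt\kappa\;\Theta(-t)\,e^{\kappa t/2}\sum_i
\langle i|v_c\rangle\,e^{-i\omega_it}
\end{equation}
into the amplitudes $f^-_{c,i}$. An identical series recombines the
output ports. The pulses (\ref{eq:fc}) become orthonormal for
$\Omega\to\infty$, so they can be orthonormalized with a vanishing
change. Convergence for single photons under linear optics implies
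convergence for products of up to $M$ photons. Thus $\hat U|S\rangle$ is
arbitrarily close to $e^{i\Phi(S)}|S\rangle_\tau$ for each $S$. Forming
superpositions increases the error by at most a factor of $2^{M/2}$,
which completes the proof of equation (\ref{eq:A}).

Equation (\ref{eq:B}) follows by distributing a single pulse over many
colors. We may assume $\varepsilon\leq2$. Take $M\geq8N^2/\varepsilon^2$
and $\Phi(S)=\varphi_{|S|}$ for $|S|\leq N$, and apply equation
(\ref{eq:A}) with the error $\varepsilon/2$. Let
$f=M^{-1/2}\sum_cf_c$. The component of $|n\rangle$ in which all photons
have different colors is a superposition of states $|S\rangle$ with
$|S|=n$, and acquires the phase $\varphi_n$. The remaining component has
a squared norm of at most $n(n-1)/2M$, which bounds the probability that
two of $n$ independently and uniformly chosen colors coincide. Since
$\hat U$ preserves norms, the total error is at most
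\begin{equation}
\frac\varepsilon2+2\sqrt{\frac{N(N-1)}{2M}}\leq\varepsilon ,
\end{equation}
as claimed.

It is instructive to compare this result with the phase switch of
\cite{Hof03}. For a coherent pulse with photon number distribution $P_n$
and mean $\bar n$, the error is at most
$\varepsilon+2(\sum_{n>N}P_n)^{1/2}$. In the ideal limit, the ratio of
the coherent amplitudes is
\begin{equation}
\label{eq:resp}
\frac{b_{\rm out}}{b_{\rm in}}=\sum_{n}P_n\,
e^{i(\varphi_{n+1}-\varphi_n)} .
\end{equation}
The choice $\varphi_n=\pi\min(n,n_0)$ gives $1-2\sum_{n<n_0}P_n$, which
changes from $-1$ to $+1$ around a freely chosen threshold $n_0$. For
$n_0=1$, it is $1-2e^{-\bar n}$, the counterpart of the saturation curve
in \cite{Hof03}. The mean field still vanishes at the switching point.
However, the light now remains in a pure state of a single mode, so the
switching is a reversible quantum operation. The choice
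$\varphi_n=\pi n(n-1)/2$ is an ideal Kerr gate, which converts a coherent
pulse $|\alpha\rangle$ into the cat state
$(e^{-i\pi/4}|i\alpha\rangle+e^{i\pi/4}|{-i\alpha}\rangle)/\sqrt2$
\cite{Yur86}. Equation (\ref{eq:A}) applies to $M$ dual rail qubits of
different colors, if one rail of each passes through the network and the
other through a delay $\tau$. A single atom then performs any diagonal
gate, including a sign flip with any number of controls. There is no
conflict with the restrictions found in \cite{Sha06,Xu13,Nys17}. These
concern specific nonlinear media or phase shifts that preserve the
frequency of each photon, whereas our gate is approximate and acts on
pulses that are matched to the network.

The construction is not a proposal for an experiment. The number of modes
grows at least exponentially with $M$, and we have not estimated the
rates of convergence of all the limits. The pulses are specially designed
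frequency combs under a rising exponential envelope. The coupling $g$
must be very large, and the rotating wave and Markov approximations must
hold over the whole range of frequencies involved. Although any fixed
atomic decay rate $\gamma$ can be tolerated, internal cavity losses have
been neglected, and they would have to be small over the long storage
time. It remains open how many cavities are actually needed for a given
$N$ and $\varepsilon$. The small networks found for two photons
\cite{Tia23} suggest that numerical optimization could do much better
than our proof.

In conclusion, we have proved that one two level atom and static linear
optics can approximate every photon number dependent phase shift of a
suitably shaped traveling pulse, and every diagonal gate on photons of
different colors. The number of atoms does not have to grow with the
number of photons, with the number of independent phases, or with the
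required accuracy. The $\pi$ phase switch of \cite{Hof03} can thus be
extended to the most general phase shift of a single mode, with the
entire cost carried by the linear part of the system and by the strength
of its coupling to the atom.

\end{document}
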